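# A short proof that pseudoconcave subsets of continuous graphs are foliated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valnegri proved that an $n$-pseudoconcave subset of $\mathbb C^N$ which is locally a continuous graph over a closed subset of $\mathbb C^n\times\mathbb R$ is foliated by $n$-dimensional complex manifolds. His proof takes its leaves from the theorems of Shcherbina and Chirka on continuous Levi-flat graphs. We give a direct proof that uses neither theorem. Holomorphic discs are constructed with the Cauchy transform and Schauder's fixed point theorem, and the maximum principle places them in the set.

## 1. Introduction

Let $1\le n<N$ and $p=N-n-1$. Write points of $\mathbb C^N$ as $x=(z,w,\zeta)\in\mathbb C^n\times\mathbb C\times\mathbb C^p$, with $w=u+iv$. Let $Z$ be a closed subset of an open set in $\mathbb C^N$.

We say that $Z$ is *locally a continuous graph* if each of its points has an open neighbourhood $U$ such that, in suitable complex linear coordinates,
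$$Z\cap U=\{(z,u+iv,\zeta): (z,u)\in X,\ (v,\zeta)=g(z,u)\}.$$
Here $X$ is closed in some open subset of $\mathbb C^n\times\mathbb R$, and $g:X\to\mathbb R\times\mathbb C^p$ is continuous.

The set $Z$ is *$n$-pseudoconcave* if $-\log\operatorname{dist}(\cdot,Z)$ is $(N-n-1)$-plurisubharmonic on $V\setminus Z$ for some neighbourhood $V$ of $Z$. By Słodkowski [Sl, Theorems 4.2 and 5.1], this is equivalent to the local maximum property on $Z$ for $(n-1)$-plurisubharmonic functions. We use only the following consequence.

> **(LM)** If $\varphi$ is a smooth real function near $x\in Z$ whose Levi form has at most $n-1$ negative eigenvalues at every point, then $\varphi|_Z$ has no strict local maximum at $x$.

This reformulation of the hypothesis is also used in [V]. It does not by itself give analytic structure, as Wermer's example [W] shows.

**Theorem.** *Let $Z$ be $n$-pseudoconcave and locally a continuous graph. Then:*

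1. *Every point of $Z$ has a neighbourhood in $Z$ that is a disjoint union of graphs of holomorphic maps $B\to\mathbb C^{1+p}$, all over the same ball $B\subset\mathbb C^n$.*
2. *$Z$ has exactly one partition into connected, injectively immersed, $n$-dimensional complex manifolds.*

This is the Main Theorem of Valnegri [V]. The leaves are locally embedded, which is also what the proof in [V] establishes. They need not be globally embedded; see the remark in §6.

**Previous work.** Hartogs [H] treated continuous graphs over domains of $\mathbb C^n$. For real hypersurfaces, the smooth case goes back to Levi, and the $C^2$ extension theorem is due to Trépreau [T]. Shcherbina [Sh] settled continuous graphs in $\mathbb C^2$, using the Bedford–Klingenberg theorem on filling spheres by discs [BK]. Building on [Sh], Chirka [C1] settled continuous graphs in $\mathbb C^{n+1}$. Pawlaschyk and Shcherbina [PS] treated higher codimension when $X$ is open, and Valnegri [V] allowed arbitrary closed $X$.

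The proof in [V] is the only one I know of the full theorem. It combines Chirka's theorem with envelopes of holomorphy and the solution of the Levi problem to treat $p=0$. It then lifts the leaves using Hartogs' theorem, holomorphic extension from subvarieties, and a case analysis on the space of leaves.

**What is new.** The proof below uses none of these results. Besides (LM), it needs only Schauder's theorem and textbook facts on holomorphic and plurisubharmonic functions. In particular, it reproves the local foliation theorems of [Sh], [C1] and [PS] for pseudoconcave graphs. It has three steps.

* A disc that touches $Z$ from one side lifts holomorphically into $Z$ (§3). This handles the closed set $X$ and the variables $\zeta$ together.
* Such discs exist through every point and in every direction (§4). This is the main new argument.
* The discs through a point fit together holomorphically (§5).

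**Borrowed ideas.** Lemma 1 is a form of Słodkowski's slicing property [Sl]. Lemma 2 combines a standard peak function argument with an idea from Rudin's converse of the maximum principle [R]. Chirka used Schauder's theorem and the Cauchy transform, with a different equation, to extend holomorphic motions [C2]; see also [GJW]. In §5 we use homogeneous expansions as in Forelli's theorem [F], and the classical Hartogs–Oka plurisubharmonicity of $-\log(\text{distance})$. What we need from these sources is proved below.

## 2. Set-up

Fix a point of $Z$. After a translation and a dilation, this point is $0$ and $X\cap\{|z|\le4,\ |u|\le4\}$ is compact. From now on $X$ denotes this compact set, and $K\subset Z$ denotes the graph of $g$ over it. Thus $K$ is compact, and $K\cap\{|z|<4,\ |u|<4\}$ is open in $Z$.

Extend the $v$-component of $g$ to a compactly supported continuous function $\gamma:\mathbb C^n\times\mathbb R\to\mathbb R$. For $A\subset\mathbb C^n$ and $z\in\mathbb C^n$, put
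$$K_A=K\cap\{z\in A\},\qquad W_z=\{u+i\gamma(z,u):(z,u)\in X\}.$$
So $W_z$ is the set of $w$-coordinates of the points of $K$ over $z$. A point of $W_z$ is determined by its real part.

A *disc* is an open round disc in an affine complex line of $\mathbb C^n$, with closure in $\{|z|<4\}$. Functions on a disc are extended to be constant in the directions orthogonal to its line.

**Lemma 1.** *Let $D$ be a disc, and let $h$ be holomorphic near $K_{\overline D}\ne\emptyset$. Then $|h|$ attains its maximum over $K_{\overline D}$ at some point where $z\in\partial D$ or $|u|=4$.*

*Proof.* Suppose not. Choose affine coordinates $(\tau,z')\in\mathbb C\times\mathbb C^{n-1}$ on $\mathbb C^n$ with $D=\{|\tau|<1,\ z'=0\}$. For small $\kappa>0$, the compact set $C=K\cap\{|\tau|\le1,\ |z'|\le\kappa\}$ lies in $\{|z|<4\}$ and in the domain of $h$. Let $x_j$ maximize
$$\varphi_j=|h|^2-j|z'|^2+|x|^2/j$$
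over $C$. As $j\to\infty$, every limit point of $(x_j)$ lies in $K_{\overline D}$ and maximizes $|h|$ there. So for large $j$ we have $|\tau|<1$, $|z'|<\kappa$ and $|u|<4$ at $x_j$, and $C$ is a neighbourhood of $x_j$ in $Z$.

Then $\varphi_j-|x-x_j|^2/j$ has a strict local maximum on $Z$ at $x_j$. Its Levi form is that of $|h|^2-j|z'|^2$, which has at most $n-1$ negative eigenvalues. This contradicts (LM). ∎

## 3. Touching from one side

**Lemma 2.** *Let $f$ be holomorphic on a disc $D$, with $|\operatorname{Re}f|<4$, and let $\sigma\in\{1,-1\}$. Suppose that*
$$f(z)+i\sigma t\notin W_z\qquad\text{for all }z\in D,\ t>0.$$
*If $f(z)\in W_z$ for one $z\in D$, then this holds for all $z\in D$. In that case the corresponding point $x(z)=(z,f(z),\zeta(z))$ of $K$ depends holomorphically on $z$.*

*Proof.* The set $A=\{z\in D:f(z)\in W_z\}$ is closed in $D$, and $x(z)$ is defined and continuous on $A$. By hypothesis, $i\sigma(w-f(z))$ takes no negative real value on $K_D$. Hence, for $\eta>0$, the principal square root
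$$S_\eta=\sqrt{\eta+i\sigma(w-f(z))}$$
is holomorphic near $K_D$. As $\eta\to0$, $\operatorname{Re}S_\eta$ converges uniformly on compact subsets of $K_D$ to the continuous function $\operatorname{Re}S_0\ge0$. This limit vanishes exactly on $x(A)$.

Take $b\in A$, a disc $D'\Subset D$ centred at $b$, and a holomorphic polynomial $P$ on $\mathbb C^N$. Apply Lemma 1 on $D'$ to $\exp(P-kS_\eta)$, and let $\eta\to0$. We obtain a point $y_k\in K_{\overline{D'}}$, at which $z\in\partial D'$ or $|u|=4$, such that
$$\operatorname{Re}P(x(b))\le \operatorname{Re}P(y_k)-k\operatorname{Re}S_0(y_k).$$
As $k\to\infty$, any limit point of $(y_k)$ lies in $x(A)$, where $|u|<4$. Thus $A\cap\partial D'\neq\emptyset$ and
$$\operatorname{Re}P(x(b))\le\max_{A\cap\partial D'}\operatorname{Re}P\circ x .$$

We may add any polynomial in $z$ to $P$. The real parts of such polynomials are dense in $C(\partial D',\mathbb R)$. Therefore
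$$\operatorname{Re}P(x(b))+\operatorname*{mean}_{\partial D'}\beta\ \le\ \max_{A\cap\partial D'}\,(\operatorname{Re}P\circ x+\beta)\qquad\text{for all }\beta\in C(\partial D',\mathbb R).$$

Taking $P=0$ and $\beta=\operatorname{dist}(\cdot,A\cap\partial D')$ gives $\partial D'\subset A$. Since $b$ and $D'$ were arbitrary, $A$ is open, and so $A=D$.

Taking $\beta=-\operatorname{Re}P\circ x$ now shows that $\operatorname{Re}P\circ x$ is subharmonic. The same holds for $-P$ and $\pm iP$, so $P\circ x$ is harmonic. In particular, if $\tau$ is an affine coordinate on $D$, then $\zeta_j$ and $\tau\zeta_j$ are harmonic on $D$. Hence
$$\bar\partial\zeta_j=\partial\bar\partial(\tau\zeta_j)-\tau\,\partial\bar\partial\zeta_j=0,$$
where $\partial=\partial/\partial\tau$ and $\bar\partial=\partial/\partial\bar\tau$. ∎

## 4. Construction of discs

**Proposition 3.** *There is $\rho\in(0,1)$ with the following property. Let $|a|<1$, let $c\in W_a$ with $|\operatorname{Re}c|<3$, and let $D$ be any disc of radius $\rho$ centred at $a$. Then there is a holomorphic function $f$ on $D$ with*
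$$f(a)=c,\qquad |\operatorname{Re}f-\operatorname{Re}c|\le1,\qquad f(z)\in W_z\ \text{ for all } z\in D.$$

We will construct $f$ on a larger disc. For a cut-off function $\psi$ vanishing on $D$, the function $f-i\psi$ will be holomorphic where $f$ lies above the graph of $\gamma$, and $f+i\psi$ will be holomorphic where $f$ lies below it. Lemma 2 then applies on each side.

*Proof.* Let $\omega$ be the modulus of continuity of $\gamma$. Choose $R>0$ with $R+\omega(2R)<1/8$, and put $\rho=R^2$. Identify the line of $D$ isometrically with $\mathbb C$, and let $\Delta=\{|z-a|<R\}$ in this line. Choose a smooth function $\psi:\mathbb C\to[0,\frac18]$ with
$$\psi=0\ \text{ on } D,\qquad \psi=\tfrac18\ \text{ for } |z-a|\ge2\rho,\qquad |\bar\partial\psi|\le\frac1{8\rho}.$$

**Step 1: a compact family.** Let $\Theta$ be the set of continuous functions $\overline\Delta\to[-1,1]$, with the uniform metric. For $\theta\in\Theta$ and $z\in\overline\Delta$, put
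$$T_\theta(z)=\frac i\pi\int_{|\lambda-a|\le2\rho}\frac{\theta(\lambda)\,\bar\partial\psi(\lambda)}{z-\lambda}\,d^2\lambda ,$$
where $d^2\lambda$ is area measure. Then $\bar\partial T_\theta=i\theta\,\bar\partial\psi$ in the sense of distributions. Since the Cauchy kernel is locally integrable, the functions $T_\theta$ are equicontinuous and depend continuously on $\theta$.

The integral of $1/|z-\lambda|$ over a disc of radius $2\rho$ is at most $4\pi\rho$. Also, $|z-\lambda|\ge R/2$ in the integrand when $z\in\partial\Delta$. Hence
$$|T_\theta|\le\tfrac12\ \text{ on }\overline\Delta,\qquad |T_\theta|\le\frac1{8\rho}\cdot4\rho^2\cdot\frac2R=R\ \text{ on }\partial\Delta .$$
Put $u_\theta=\operatorname{Re}c-\operatorname{Re}T_\theta(a)$, and define
$$f_\theta=T_\theta+u_\theta+i\gamma(a,u_\theta),\qquad s_\theta(z)=\operatorname{Im}f_\theta(z)-\gamma\bigl(z,\operatorname{Re}f_\theta(z)\bigr).$$
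The bounds on $T_\theta$ give
$$\operatorname{Re}f_\theta(a)=\operatorname{Re}c,\qquad |\operatorname{Re}f_\theta-\operatorname{Re}c|\le1,\qquad |s_\theta|\le R+\omega(2R)<\tfrac18\ \text{ on }\partial\Delta. \tag{1}$$

**Step 2: a fixed point.** For each integer $k\ge1$, the map
$$\theta\longmapsto\max\bigl(-1,\min(1,ks_\theta)\bigr)$$
sends the closed convex set $\Theta$ continuously into itself. Its image is relatively compact by Arzelà–Ascoli. By Schauder's theorem it has a fixed point $\theta_k$.

Along a subsequence, $f_{\theta_k}$ converges uniformly to a function $f$, and $s_{\theta_k}$ converges uniformly to $s=\operatorname{Im}f-\gamma(z,\operatorname{Re}f)$. The pair $f,s$ satisfies (1). On a compact subset of $\{s>0\}$ we have $\theta_k=1$ for large $k$ in the subsequence. Likewise $\theta_k=-1$ on a compact subset of $\{s<0\}$. By Weyl's lemma and uniform convergence,

* $f-i\psi$ is holomorphic on $\Delta\cap\{s>0\}$;
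* $f+i\psi$ is holomorphic on $\Delta\cap\{s<0\}$;
* $f$ is holomorphic on $D$.

**Step 3: the maximum principle.** The set $E=\{z\in\overline\Delta:(z,\operatorname{Re}f(z))\in X\}$ is compact and contains $a$. For real $y$,
$$f(z)-iy\in W_z\iff z\in E\ \text{ and }\ s(z)=y. \tag{2}$$
We claim that $|s|\le\psi$ on $E$.

Suppose that $m=\max_E(s-\psi)>0$, and let $M\subset E$ be the compact set where this maximum is attained. By (1), $s<\psi$ on $\partial\Delta$, so $M\subset\Delta\cap\{s>0\}$. Thus $\tilde f=f-i\psi-im$ is holomorphic near $M$, and $|\operatorname{Re}\tilde f|<4$.

By (2), the relation $\tilde f(z)-it\in W_z$ never holds for $t>0$, and for $t=0$ it holds exactly on $M$. Lemma 2, applied on small discs about the points of $M$, shows that $M$ is open in $\mathbb C$. This is impossible for a nonempty compact set.

If $m=\max_E(-s-\psi)>0$, the same argument applies to $\tilde f=f+i\psi+im$ and its translates $\tilde f+it$. This proves the claim.

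In particular, $s=0$ on $E\cap D$. Hence $f(a)=c$. By (2), $f(z)+it\notin W_z$ for $z\in D$ and $t>0$. Lemma 2 now gives $f(z)\in W_z$ throughout $D$. ∎

## 5. From discs to leaves

We will repeatedly use a consequence of the open mapping theorem.

> $(*)$ If a holomorphic function on a connected complex manifold takes no value in $i\mathbb R\setminus\{0\}$, then either it vanishes identically or its real part has no zeros.

This applies to $f_1-f_2$ whenever $f_1,f_2$ are holomorphic and $f_1(z),f_2(z)\in W_z$. In particular, the function in Proposition 3 is unique.

Let $B=\{z\in\mathbb C^n:|z|<\rho\}$. For $c\in W_0$ with $|\operatorname{Re}c|<3$, apply Proposition 3 on every line through $0$. This defines a function $F_c:B\to\mathbb C$, holomorphic on each such line, with
$$F_c(0)=c,\qquad F_c(z)\in W_z,\qquad |\operatorname{Re}F_c-\operatorname{Re}c|\le1.$$
These functions have two further properties.

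**(a)** *Their graphs are pairwise disjoint. If $z\in B$, $w\in W_z$ and $|\operatorname{Re}w|<2$, then $w=F_c(z)$ for some $c$.*

Disjointness follows from $(*)$. For the second statement, apply Proposition 3 at $(z,w)$, on a disc $D$ in a line through $0$ and $z$. This disc contains $0$, and $c=f(0)$ satisfies $|\operatorname{Re}c|<3$. By $(*)$, $f=F_c$ on $D\cap B$.

**(b)** *For $z\in B$,*
$$\bigl|F_{c'}(z)-F_c(z)-(c'-c)\bigr|\le\frac{2|z|}{\rho-|z|}\,|c'-c| .$$

Indeed, for $c'\ne c$, the real part of $F_{c'}-F_c$ has constant sign on each line through $0$, by $(*)$. The estimate follows from Carathéodory's inequality: if $\sum b_k\tau^k$ has nonnegative real part for $|\tau|<\rho$, then $|b_k|\le2\rho^{-k}\operatorname{Re}b_0$ for $k\ge1$.

**Proposition 4.** *If $c\in W_0$ and $|\operatorname{Re}c|<2$, then $F_c$ is holomorphic on $B$.*

*Proof.* For $n=1$ there is nothing to prove. In general, by (b), it suffices to treat a dense set of $c$. The compact set $W_0$ has no interior in $\mathbb C$. So the points of $W_0$ that are nearest to some point outside $W_0$ are dense in $W_0$. We may therefore assume that, for some $r>0$ and some $\nu\in\mathbb C$ with $|\nu|=1$,
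$$|c'-c-r\nu|\ge r\qquad\text{for all }c'\in W_0. \tag{3}$$

Expand $F=F_c$ along the lines through $0$:
$$F(z)=c+\sum_{k\ge1}a_k(z),\qquad a_k(\lambda z)=\lambda^ka_k(z),\qquad |a_k(z)|\le2(|z|/\rho)^k .$$
The functions $a_k$ are defined on all of $\mathbb C^n$ by homogeneity, and the bound is Carathéodory's inequality for $F-c+1$. It suffices to prove by induction that each $a_k$ is a holomorphic polynomial. Assume this for $a_1,\dots,a_{k-1}$.

For small $\varepsilon>0$ and $|z|<\varepsilon$, put
$$t=\varepsilon^{k-1/2},\qquad Q=c+a_1+\dots+a_{k-1}+t\nu,\qquad d(z)=\operatorname{dist}\bigl(Q(z),W_z\bigr).$$
All $O$-terms below are uniform in $z$ as $\varepsilon\to0$.

**Step 1: the distance detects $a_k$.** Let $b=Q(z)-F(z)=t\nu-a_k(z)+O(\varepsilon^{k+1})$. The number $\bar\nu b$ has imaginary part $O(\sqrt\varepsilon\,t)$ and real part
$$\beta=t-\operatorname{Re}\bigl(\bar\nu a_k(z)\bigr)+O(\varepsilon t)=t\bigl(1+O(\sqrt\varepsilon)\bigr).$$
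Consequently both $|b|$ and $r-|r\nu-b|$ equal $\beta+O(\varepsilon t)$.

Since $F(z)\in W_z$, we have $d(z)\le|b|$. For a lower bound, let $w\in W_z$ be any point nearest to $Q(z)$. Then $|w-F(z)|\le2|b|=O(t)$. As $F(z)=c+O(\varepsilon)$, this gives $|\operatorname{Re}w|<2$ for small $\varepsilon$. By (a), $w=F_{c'}(z)$ for some $c'$. By (b), $c'-c=O(t)$, and then $w-F(z)=c'-c+O(\varepsilon t)$. Using (3), we get
$$d(z)=|c'-c-b|+O(\varepsilon t)\ge r-|r\nu-b|+O(\varepsilon t).$$
The two bounds together give
$$d(z)=t-\operatorname{Re}\bigl(\bar\nu a_k(z)\bigr)+O(\varepsilon t). \tag{4}$$
In particular, $d>0$ for small $\varepsilon$.

**Step 2: $-\log d$ is plurisubharmonic on $\{|z|<\varepsilon\}$.** It is upper semicontinuous because $K$ is compact. Let $D\Subset\{|z|<\varepsilon\}$ be a disc, and let $q$ be a holomorphic polynomial with $-\log d\le\operatorname{Re}q$ on $\partial D$. Apply Lemma 1 to
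$$h=\frac{e^{-q(z)}}{w-Q(z)}.$$
At a maximum point of $|h|$ on $K_{\overline D}$, the coordinate $w$ is a point of $W_z$ nearest to $Q(z)$. So $|u|<2$ there, by Step 1. The maximum is therefore attained over $\partial D$, where $|h|\le1$. Thus $-\log d\le\operatorname{Re}q$ on $D$, as required.

**Step 3: passing to the limit.** By (4), on the unit ball,
$$-\frac1{\sqrt\varepsilon}\,\log\frac{d(\varepsilon z)}t=\operatorname{Re}\bigl(\bar\nu a_k(z)\bigr)+O(\sqrt\varepsilon).$$
So $\operatorname{Re}(\bar\nu a_k)$ is a uniform limit of plurisubharmonic functions, and is itself plurisubharmonic. Multiplying $z$ by unimodular constants and using homogeneity, we see that $\operatorname{Re}(\mu a_k)$ is plurisubharmonic whenever $|\mu|=1$.

Hence $\operatorname{Re}a_k$ and $\operatorname{Im}a_k$ are pluriharmonic, and $a_k$ is smooth near $0$. Apply $\partial^k/\partial\lambda^k$ at $\lambda=0$ to the identity $a_k(\lambda z)=\lambda^ka_k(z)$. By the chain rule, this expresses $k!\,a_k(z)$ as a holomorphic polynomial in $z$. ∎

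## 6. Proof of the Theorem

Let $c\in W_0$ with $|\operatorname{Re}c|<2$. For $z\in B$, let $(z,F_c(z),G_c(z))$ be the point of $K$ over $(z,F_c(z))$. The map $G_c$ is continuous, since $g$ and $F_c$ are. Lemma 2 applies to $F_c$ on every disc in $B$, because no two points of $W_z$ have the same real part. So $G_c$ is holomorphic on every such disc, and hence on $B$.

The holomorphic graphs
$$L_c=\{(z,F_c(z),G_c(z)):z\in B\}\subset Z\qquad(c\in W_0,\ |\operatorname{Re}c|<2)$$
are pairwise disjoint by (a). By (a) and the bound $|\operatorname{Re}F_c-\operatorname{Re}c|\le1$, they cover
$$Z'=K\cap\{|z|<\rho,\ |u|<1\},$$
which is an open neighbourhood of $0$ in $Z$. This proves part 1.

If a connected complex submanifold contained in $Z'$ meets $L_c$, then it lies in $L_c$, by $(*)$ applied to $w-F_c(z)$. Hence through each point of $Z$ there passes exactly one germ of an $n$-dimensional complex submanifold contained in $Z$.

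These submanifolds therefore form a basis of a topology on $Z$, and they provide compatible holomorphic charts. The connected components for this topology are injectively immersed $n$-dimensional complex manifolds. They are second countable because they are connected and carry a Riemannian metric. In any partition as in part 2, each member is open and connected for this topology, so the members are exactly these components. This proves part 2. ∎

**Remark.** In [V], "foliated" is defined as being a disjoint union of embedded submanifolds. Part 1 gives this on a neighbourhood of each point. The word "embedded" has to be read locally, as the following version of a standard example shows. Let
$$Z=\{x\in\mathbb C^3: x_1x_2x_3=1,\ |x_1|=|x_2|^{\sqrt2}\}.$$
This closed real-analytic $3$-manifold is the union of the curves
$$\tau\mapsto\bigl(\lambda e^{\sqrt2\,\tau},\ e^\tau,\ \lambda^{-1}e^{-(1+\sqrt2)\tau}\bigr),\qquad \tau\in\mathbb C,\quad |\lambda|=1.$$
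So it has the local maximum property and is $1$-pseudoconcave. Its tangent spaces contain complex lines, so it is locally a graph over an open subset of $\mathbb C\times\mathbb R$. Replacing $\tau$ by $\tau+2\pi ik$, $k\in\mathbb Z$, shows that every one of these curves is dense in $Z$. By the uniqueness in part 2, $Z$ has no partition into globally embedded complex curves.
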